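\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\pl}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\Hs}{\widehat{\nabla}^2}
\newcommand{\so}{\mathring\sigma}
\newcommand{\cb}{\underline{c}}
\newcommand{\nb}{\underline{n}}
\newcommand{\Fb}{\underline{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\st}{{*}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Angular Momentum and Center-of-Mass at Null Infinity]{Angular Momentum and Center-of-Mass at Null Infinity from the Gauss and Ricci Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
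We give a short proof of the Keller-Wang-Yau formulas for the limits of the Chen-Wang-Yau quasi-local angular momentum and center-of-mass at future null infinity. The second-order geometry of the reference surface enters these limits only through two integrals, and the Gauss and Ricci equations express both in terms of first-order data. As a result, neither the isometric embedding nor the optimal embedding equation has to be solved beyond first order.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{}
The radiation emitted by an isolated gravitating system is recorded at future null infinity. In the description of Bondi, van der Burg, and Metzner \cite{BVM} and Sachs \cite{Sachs}, the far region is foliated by outgoing null hypersurfaces $\{u=u_0\}$, and each of these by spheres $\Sigma_r$ of area $4\pi r^2$. Expanding the metric in $1/r$ produces three fields on the unit sphere: the mass aspect $m$, the angular momentum aspect $N_A$, and the traceless shear tensor $C_{AB}$. The energy and linear momentum of the hypersurface are
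\[
e=\frac1{4\pi}\int_{S^2}m,\qquad P^i=\frac1{4\pi}\int_{S^2}m\tilde X^i,
\]
where $\tilde X=(\tilde X^1,\tilde X^2,\tilde X^3)$ is the position vector of $S^2\subset\R^3$.

\subsection{}
Supertranslations make angular momentum and center-of-mass harder to define. The classical charges of Dray-Streubel \cite{DS} and Chru\'sciel-Jezierski-Kijowski \cite{CJK} are built from
\begin{equation}\label{Q}
\Q(\omega)=\int_{S^2}\omega^A\Big(N_A-\frac14C_{AB}\na_DC^{DB}-\frac1{16}\na_A(C_{DE}C^{DE})\Big),
\end{equation}
where $\omega$ is a conformal Killing field; see \cite{FN} for an account.

Chen-Wang-Yau \cite{CWY} defined quasi-local quantities by comparing a surface with an optimal isometric embedding of it into Minkowski spacetime, after treating the null limit of the energy-momentum in \cite{CWYnull}. Keller-Wang-Yau \cite{KWY} evaluated the null limits of the angular momentum and center-of-mass, and found that $\Q$ acquires non-local corrections. These corrections make the total fluxes supertranslation invariant \cite{CKWWY,CWWY,CWWYnull}. The later papers take the limits from \cite{KWY}, which contains the only derivation we know.

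\subsection{}
Our purpose is to give a shorter derivation. Write
\[
C_{AB}=\na_A\na_Bc-\frac12\Delta c\,\so_{AB}+\Fb_{AB},\qquad
\Fb_{AB}=\frac12\big(\epsilon_{AD}\na_B\na^D\cb+\epsilon_{BD}\na_A\na^D\cb\big),
\]
where $\so$ and $\epsilon$ are the round metric and its area form, and the potentials $c,\cb$ are supported in the modes $\ell\ge2$.

\begin{theorem}[Keller-Wang-Yau \cite{KWY}]\label{main}
Let $\{u=u_0\}$ be a null hypersurface in a vacuum Bondi-Sachs spacetime, with $e>0$ and $P=0$. Along every reference family (Definition \ref{family}), the quasi-local angular momentum and center-of-mass integral of $\Sigma_r$ converge as $r\to\infty$ to
\begin{align*}
J^i&=\frac1{8\pi}\int_{S^2}\epsilon^{AB}\na_B\tilde X^i\Big(N_A-\frac14C_{AB}\na_DC^{DB}-c\na_Am\Big),\\
C^i&=\frac1{8\pi e}\int_{S^2}\na^A\tilde X^i\Big[N_A-\frac14C_{AB}\na_DC^{DB}-\frac1{16}\na_A(C_{DE}C^{DE})\\
&\hspace{5cm}-c\na_Am+2m\,\epsilon_{AB}\na^B\cb\Big]\\
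&\quad+\frac1{8\pi e}\int_{S^2}\tilde X^i\Big(3cm-\frac14\na_A\Fb^{AB}\na^D\Fb_{DB}\Big).
\end{align*}
\end{theorem}

The proof in \cite{KWY} expands the mean curvature $|H_0|$ and the normal connection $\alpha_{H_0}$ of the reference surface pointwise to second order. This brings in the second-order part of the embedding, and a long series of integrations by parts follows. We avoid both expansions. At second order one needs only the integral of $|H_0|$ against $\tilde X^i$ and the integral of $\alpha_{H_0}$ against a rotation field. The Gauss equation gives the first and the Ricci equation gives the second, each through products of two first-order quantities (Proposition \ref{reference}). Rotational equivariance removes the remaining term in the angular momentum, and a divergence formula for the Gauss curvature replaces the tensor calculations of \cite[Appendix A]{KWY}.

Several ingredients come from earlier work. The Gauss equation is a familiar tool for reference terms of quasi-local \emph{energy} \cite{BLY,FST}, and Epp \cite{Epp} used the Gauss, Codazzi and Ricci equations to study his own reference energy. The first-order calculations below are essentially those of \cite{CWYnull,KWY}. The identities of Lemma \ref{hessian} appear in equivalent form in \cite[Section 2.2]{CKWWY}. We include proofs of the versions we use.

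Section 2 fixes notation and definitions. Sections 3 and 4 treat the physical and reference data, and Section 5 the optimal embedding equation. Theorem \ref{main} is the combination of Theorems \ref{angmom} and \ref{com}, proved in Sections 6 and 7. Two lemmas on $S^2$ are proved in the appendix.

\section{Preliminaries}
\subsection{Bondi-Sachs Coordinates and Asymptotic Expansion}
Unless marked otherwise, $\na$, $\Delta$, $\dv$, contractions and integrals refer to the unit sphere $(S^2,\so)$, oriented by its outward normal. We identify vectors with one-forms using $\so$. For a one-form $\omega$, a symmetric traceless tensor $S$ and a function $f$, set
\[
(\st\omega)_A=\epsilon_{AB}\omega^B,\quad(\st S)_{AB}=\epsilon_{AD}S^D_B,\quad
\Hs f=\na^2f-\tfrac12\Delta f\,\so,\quad L=\Delta+2 .
\]
Then $\dv\Hs f=\frac12\na Lf$ and $\dv\st S=\st\dv S$. Fix the index $i$ throughout, and put
\[
x=\tilde X^i,\qquad Y=\st\na x,\qquad\text{so that}\qquad \na^2x=-x\so,\qquad Yf=-\na x\cdot\st\na f .
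\]
The field $Y$ generates rotation about the $i$-th axis. As an operator on functions it is skew-adjoint and commutes with $\Delta$. Hence, for every function $f$ and polynomial $\Pi$,
\begin{equation}\label{vanish}
\int x\,Lf=0,\qquad\int\big(\Pi(\Delta)f\big)\,Yf=0 .
\end{equation}
In this notation $C=\Hs c+\st\Hs\cb$. We abbreviate
\begin{equation}\label{pq}
p=\tfrac12Lc,\qquad q=\tfrac12L\cb,\qquad D=\dv C=\na p+\st\na q .
\end{equation}

The spacetime metric is
\[
g=-UVdu^2-2Udu\,dr+\sigma_{AB}(d\theta^A+W^Adu)(d\theta^B+W^Bdu),\qquad\sigma=r^2\gamma,
\]
where $\det\gamma=\det\so$. Thus $\gamma$ and $\so$ have the same area form and the same divergence on vector fields. The Bondi-Sachs expansion, in the conventions of \cite{KWY}, is
\begin{align}\label{BS}
\begin{split}
\gamma&=\so+\frac Cr+\frac{|C|^2}{4r^2}\so+O(r^{-3}),\qquad U=1-\frac{|C|^2}{16r^2}+O(r^{-3}),\\
V&=1-\frac{2m}r+\frac{V_2}{r^2}+O(r^{-3}),\\
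W&=\frac D{2r^2}+\frac1{r^3}\Big(\frac23N-\frac1{16}\na|C|^2-\frac12CD\Big)+O(r^{-4}).
\end{split}
\end{align}
All error terms hold with angular derivatives, and \eqref{BS} may be differentiated in $r$. Let $\kappa$ be the Gauss curvature of $\gamma$. We use one of the vacuum Einstein equations in this gauge, the hypersurface equation for $V$ (see \cite{MW}):
\begin{equation}\label{einstein}
\pl_r(rV)=U\kappa-\frac12\Delta_\gamma U+\frac{|dU|_\gamma^2}{4U}-\frac1{2r^2}\dv\pl_r(r^4W)-\frac{r^4}{4U}|\pl_rW|_\gamma^2 .
\end{equation}
For $U,V,W,\kappa$, and for $w$ and $j$ below, a subscript $n$ denotes the coefficient of $r^{-n}$.

\subsection{Chen-Wang-Yau quasi-local conserved quantities}
Let $(\Sigma,\sigma)$ be a spacelike sphere with spacelike mean curvature vector $H$. Let $e_3=-H/|H|$, let $e_4$ be the future unit normal orthogonal to $e_3$, and let $\alpha_H=g(\na^ge_3,e_4)$ be the connection one-form. An isometric embedding $X:\Sigma\to\R^{3,1}$ has corresponding data $|H_0|$ and $\alpha_{H_0}$.

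Use Cartesian coordinates $y^0,\dots,y^3$ on $\R^{3,1}$. Given an observer $T_0=A\pl_0$, where $A$ is a Lorentz transformation, set $\tau=-\langle T_0,X\rangle$ and
\begin{align*}
\rho&=\frac{\sqrt{|H_0|^2+\frac{(\Delta_\sigma\tau)^2}{1+|d\tau|_\sigma^2}}-\sqrt{|H|^2+\frac{(\Delta_\sigma\tau)^2}{1+|d\tau|_\sigma^2}}}{\sqrt{1+|d\tau|_\sigma^2}},\\
j&=\rho\,d\tau-d\sinh^{-1}\Big(\frac{\rho\,\Delta_\sigma\tau}{|H_0||H|}\Big)-\alpha_{H_0}+\alpha_H .
\end{align*}
The pair $(X,T_0)$ is \emph{optimal} if $\dv_\sigma j=0$. To a Killing field $K$ of $\R^{3,1}$, Chen-Wang-Yau \cite{CWY} assign
\[
E(K)=-\frac1{8\pi}\int_\Sigma\big[\langle K,T_0\rangle\rho+j(K^T)\big]\,d\Sigma,
\]
where $K^T$ is the part of $K$ tangent to $X(\Sigma)$. Let $R_1=y^2\pl_3-y^3\pl_2$, with $R_2,R_3$ defined cyclically, and let $B_i=y^i\pl_0+y^0\pl_i$. The quasi-local angular momentum and center-of-mass integral are
\[
J^i(\Sigma)=E(A_*R_i),\qquad C^i(\Sigma)=e^{-1}E(A_*B_i).
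\]

\begin{definition}\label{family}
A \emph{reference family} consists of embeddings $X_r:\Sigma_r\to\R^{3,1}$ and observers $A_r\pl_0$ of the form
\[
X_r=r(0,\tilde X)+(t,\xi)+O(r^{-1}),\qquad A_r=I+r^{-1}A'+O(r^{-2}),
\]
with $\int\xi=0$, such that $X_r$ induces the metric $\sigma+O(r^{-1})$ and $\dv_\sigma j=O(r^{-4})$.
\end{definition}

The condition $\int\xi=0$ fixes the spatial origin as in \cite{KWY}. The definition covers exact optimal embeddings of this form, as well as truncations of the power series solutions used in \cite{KWY}; see Remark \ref{existence}. The error allowed in the metric is an error $O(r^{-3})$ in $\gamma$. It falls within every remainder below, so we compute as if $X_r$ were isometric.

Replacing $(X_r,A_r\pl_0)$ by $(A_r^{-1}X_r,\pl_0)$ does not change $\rho$, $j$, $J^i(\Sigma_r)$ or $C^i(\Sigma_r)$. It changes $t$ and $\xi$ by linear functions of $\tilde X$, so the result is again a reference family. \emph{We therefore assume that $A_r=I$ and $\tau=X_r^0$.}

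\section{The Physical Data}

\begin{proposition}\label{physical}
Let $w=\frac14r^2|H|^2$ on $\Sigma_r$. Then $w=1+w_1r^{-1}+w_2r^{-2}+O(r^{-3})$, and
\begin{gather}
w_1=\frac12\Delta p-2m,\qquad\alpha_H=-\frac1{2r}(\na w_1+D)+O(r^{-2}),\label{phys1}\\
\int\alpha_H(Y)=-\frac1{r^2}\Q(Y)+O(r^{-3}),\label{physJ}\\
\int x(\kappa_2-w_2)=\Q(\na x)-\frac14\int x|D|^2 .\label{physC}
\end{gather}
\end{proposition}

\begin{proof}
The null normals $n=\pl_r$ and $\nb=\frac2U(\pl_u-W-\frac V2\pl_r)$ satisfy $g(n,\nb)=-2$. Since the area form of $\Sigma_r$ is $r^2\epsilon$, their expansions are $\frac2r$ and $-\frac2U(\frac Vr+\dv W)$. The product of these is $-|H|^2$, so
\[
w=U^{-1}(V+r\dv W).
\]
This gives $w_1$, and also $w_2=V_2+\dv W_3-U_2$.

The vector $e_4+e_3$ has expansion $|H|$. Hence $e_4+e_3=\sqrt w\,n$ and $e_4-e_3=\nb/\sqrt w$. The Koszul formula gives $g(\na^g_An,\nb)=-\pl_A\log U+U^{-1}\sigma_{AB}\pl_rW^B$, and therefore
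\begin{align*}
\alpha_H&=\frac12g\big(\na^g(e_4+e_3),e_4-e_3\big)=-\frac12d\log(Uw)+\frac{r^2}{2U}\gamma(\pl_rW,\cdot)\\
&=-\frac12d\log(Uw)-\frac D{2r}-\frac1{r^2}\Big(N-\frac14CD-\frac3{32}\na|C|^2\Big)+O(r^{-3}).
\end{align*}
This proves \eqref{phys1}. It also proves \eqref{physJ}, because the Killing field $Y$ is $L^2$-orthogonal to gradients and to $D=\dv C$.

The coefficient of $r^{-2}$ in \eqref{einstein} reads
\[
-V_2=\kappa_2+U_2-\tfrac12\Delta U_2-\tfrac12\dv W_3-|W_2|^2 .
\]
By Lemma \ref{curvature}, $\kappa_2=-\frac14\dv(CD)-\frac1{16}\Delta|C|^2$. Inserting this and \eqref{BS}, we get
\begin{align*}
\kappa_2-w_2&=2\kappa_2+2U_2-\tfrac12\Delta U_2-\tfrac32\dv W_3-|W_2|^2\\
&=-\dv\big(N-\tfrac14CD\big)-\tfrac18|C|^2-\tfrac14|D|^2 .
\end{align*}
Integrating against $x$ and using $\int\na x\cdot\na|C|^2=2\int x|C|^2$ gives \eqref{physC}.
\end{proof}

\section{The Reference Data}

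Split $\xi=v+\beta\tilde X$ with $v$ tangent to $S^2$. The terms of order $r$ in the isometric embedding equation are
\begin{equation}\label{linear}
\na_Av_B+\na_Bv_A+2\beta\so_{AB}=C_{AB}.
\end{equation}
By the Hodge decomposition, $2v=\na c+\st\na\cb$ for some functions $c,\cb$ of mean zero. The traceless part of \eqref{linear} says that these are potentials of $C$, and the trace says that $\beta=-\frac14\Delta c$. Thus
\begin{equation}\label{xi}
\xi=\frac12(\na c+\st\na\cb)-\frac14\Delta c\,\tilde X,\qquad L\beta=-\frac12\Delta p .
\end{equation}
By \eqref{pq}, these potentials agree with those of Theorem \ref{main} up to modes $\ell=1$. Since $0=\int\xi^i=\frac32\int xc$, the function $c$ has no such mode. An $\ell=1$ mode of $\cb$ can affect the formulas of Theorem \ref{main} only through $\int m\,Y\cb$, and it contributes nothing there because $P=0$. So we may work with the potentials in \eqref{xi}.

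\begin{proposition}\label{reference}
The reference data satisfy
\begin{gather}
r|H_0|=2+\frac{\Delta p}{2r}+O(r^{-2}),\qquad\alpha_{H_0}=\frac1{2r}\na Lt+O(r^{-2}),\label{ref1}\\
\int\alpha_{H_0}(Y)=\frac1{2r^2}\int\Delta p\;Yt+O(r^{-3}),\label{refJ}\\
r\int x|H_0|=\frac1{r^2}\int x\Big(\kappa_2-\frac14(Lt)^2\Big)+O(r^{-3}).\label{refC}
\end{gather}
\end{proposition}

\begin{proof}
The rescaled embedding $Z=X_r/r=(0,\tilde X)+r^{-1}(t,\xi)+O(r^{-2})$ has induced metric $\gamma$, mean curvature of norm $r|H_0|$, and connection one-form $\alpha_{H_0}$. Its frame $e_3,e_4$ is orthonormal and orthogonal to $dZ$. This forces
\begin{align*}
e_3&=(0,\tilde X)+r^{-1}(\lambda,\,v-\na\beta)+O(r^{-2}),\\
e_4&=(1,0)+r^{-1}(0,\,\na t+\lambda\tilde X)+O(r^{-2})
\end{align*}
for some function $\lambda$. By \eqref{linear}, the second fundamental forms $h_{AB}=\langle\pl_Ae_3,\pl_BZ\rangle$ and $k_{AB}=\langle\pl_Ae_4,\pl_BZ\rangle$ are
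\[
h=\gamma-r^{-1}(\na^2\beta+\beta\so)+O(r^{-2}),\qquad k=r^{-1}(\na^2t+\lambda\so)+O(r^{-2}).
\]
By the choice of frame, $\tr_\gamma h=r|H_0|$ and $\tr_\gamma k=0$. Hence $\lambda=-\frac12\Delta t$ and $k=r^{-1}\Hs t+O(r^{-2})$. Since $\alpha_{H_0}=\langle de_3,e_4\rangle=r^{-1}\na(t-\lambda)+O(r^{-2})$, we obtain \eqref{ref1}.

Differentiating $\alpha_{H_0}=\langle de_3,e_4\rangle$ gives the \emph{Ricci equation}
\[
\epsilon^{AB}\na_A(\alpha_{H_0})_B=-\epsilon^{AB}\gamma^{DE}h_{AD}k_{BE}.
\]
Because $k$ is symmetric, we may replace $h$ by $h-\gamma$ here. The right side is then $r^{-2}\,\Hs\beta\cdot\st\Hs t+O(r^{-3})$. By Lemma \ref{hessian},
\[
\int\alpha_{H_0}(Y)=\int x\,\epsilon^{AB}\na_A(\alpha_{H_0})_B=-\frac1{r^2}\int L\beta\;Yt+O(r^{-3}),
\]
which is \eqref{refJ}.

The \emph{Gauss equation} is $\kappa=\det h-\det k$, with determinants taken relative to $\gamma$. Since $\det(h-\gamma)=\det h-\tr_\gamma h+1$, it can be written
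\begin{align*}
r|H_0|&=1+\kappa+\det k-\det(h-\gamma)\\
&=1+\kappa-\frac1{2r^2}|\Hs t|^2-\frac1{r^2}\Big(\frac14(L\beta)^2-\frac12|\Hs\beta|^2\Big)+O(r^{-3}).
\end{align*}
Integrate against $x$. By Lemma \ref{hessian}, the terms in $\beta$ cancel and $\int x|\Hs t|^2=\frac12\int x(Lt)^2$. Finally, $\kappa_1=\frac14L\Delta c$ by Lemma \ref{curvature}, so $\int x\kappa_1=0$. This proves \eqref{refC}.
\end{proof}

\section{The Center-of-Mass Frame}

Since $\tau=t+O(r^{-1})$, both $|d\tau|^2_\sigma$ and $\Delta_\sigma\tau$ are $O(r^{-2})$. Rationalizing the numerator of $\rho$ and using \eqref{phys1} and \eqref{ref1}, we find
\begin{equation}\label{rho}
\rho=(|H_0|-|H|)\big(1+O(r^{-2})\big)=\frac{2m}{r^2}+O(r^{-3}).
\end{equation}
It follows that $j=\alpha_H-\alpha_{H_0}+O(r^{-2})=r^{-1}j_1+O(r^{-2})$, where
\[
j_1=-\frac12\na(w_1+p+Lt)-\frac12\st\na q .
\]
The condition $\dv_\sigma j=O(r^{-4})$ says that $\dv j_1=0$, that is, $w_1+p+Lt$ is constant.

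We may take this constant to be zero by translating $X_r$ in time. Indeed, such a translation leaves $\rho$, $j$ and $J^i(\Sigma_r)$ unchanged. It alters $B_i^T$ by a constant multiple of the $\sigma$-gradient of $X_r^i$, and hence $C^i(\Sigma_r)$ by a multiple of $\int_{\Sigma_r}X_r^i\dv_\sigma j\,d\Sigma=O(r^{-1})$. Thus
\begin{equation}\label{optimal}
Lt=-w_1-p=2m-\frac12Lp=2m-\frac14L^2c,\qquad j_1=-\frac12\st\na q .
\end{equation}
This is all that we use of the optimal embedding equation.

\begin{remark}\label{existence}
Reference families exist, and they can be made optimal to any order when the metric has a full expansion in $1/r$. We recall the argument of \cite{CWYnull,KWY}; the evaluation of the limits does not depend on it.

Equation \eqref{linear} is solvable with any symmetric tensor on the right, so any power series $X^0_r=t+\cdots$ extends to a formal isometric embedding. Equation \eqref{optimal} can be solved for $t$ exactly when $P=0$. Suppose now that $\dv_\sigma j=r^{-n-3}\phi+O(r^{-n-4})$ with $n\ge1$; necessarily $\int\phi=0$. A boost of $X_r$ with velocity $r^{-n}b$ preserves $|H_0|$ and $\alpha_{H_0}$, and adds $r^{1-n}f+O(r^{-n})$ to $\tau$, where $f=b\cdot\tilde X$. It therefore changes $\phi$ by $\dv(2m\na f+\na(mf))$, and $\int x\phi$ by $-8\pi e\,b^i$. As $e>0$, we can remove the $\ell=1$ mode of $\phi$. Next, adding $r^{-n}\psi$ to $X^0_r$ changes the spatial components by $O(r^{-n-1})$. By the linear calculation that gave \eqref{ref1}, it changes $\phi$ by $-\frac12\Delta L\psi$. This removes the remaining modes.
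\end{remark}

\section{Limit of Quasi-local Angular Momentum}

\begin{theorem}\label{angmom}
Under the assumptions of Theorem \ref{main},
\[
8\pi\lim_{r\to\infty}J^i(\Sigma_r)=\Q(Y)-\int c\,Ym .
\]
\end{theorem}

\begin{proof}
Since $\langle R_i,\pl_0\rangle=0$, we have $8\pi J^i(\Sigma_r)=-r^2\int j(R_i^T)$. We first show that $R_i^T$ may be replaced by $Y$.

Let $\Omega$ be the skew $3\times3$ matrix of $R_i$. Then $\Omega\tilde X=Y\tilde X$, where $Y$ acts on each Cartesian component. Along the embedded surface, therefore,
\[
R_i-dX_r(Y)=-(Yt,\,Y\xi-\Omega\xi)+O(r^{-1}).
\]
The linear map $(c,\cb)\mapsto\xi$ in \eqref{xi} commutes with rotations, so it sends $(Yc,Y\cb)$ to $Y\xi-\Omega\xi$. Taking tangential parts,
\[
R_i^T=Y-\frac1{2r}(\na Yc+\st\na Y\cb)+O(r^{-2}).
\]
By \eqref{optimal} and \eqref{vanish},
\[
\lim_{r\to\infty}r^2\int j(R_i^T-Y)=\frac14\int\na q\cdot\na Y\cb=-\frac18\int(\Delta L\cb)\,Y\cb=0 .
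\]

The exact term in $j$ integrates to zero against $Y$. Hence \eqref{rho}, \eqref{physJ} and \eqref{refJ} give
\[
8\pi\lim_{r\to\infty}J^i(\Sigma_r)=\Q(Y)+\int\Big(\frac12\Delta p-2m\Big)Yt=\Q(Y)+\int w_1\,Yt .
\]
Applying \eqref{optimal} and \eqref{vanish} twice, we conclude that
\[
\int w_1\,Yt=-\int p\,Yt=-\frac12\int c\,Y(Lt)=-\int c\,Ym .\qedhere
\]
\end{proof}

The gradient term in $\Q(Y)$ integrates to zero, so this is the first formula of Theorem \ref{main}.

\section{Limit of Quasi-local Center-of-Mass Integral}

\begin{theorem}\label{com}
Under the assumptions of Theorem \ref{main},
\[
8\pi e\lim_{r\to\infty}C^i(\Sigma_r)=\Q(\na x)+\int m\,(\na x\cdot\na c+xc-2Y\cb)-\frac14\int x|\na q|^2 .
\]
\end{theorem}

\begin{proof}
We have $\langle B_i,\pl_0\rangle=-X_r^i$ and $\langle B_i,dX_r\rangle=X_r^0dX_r^i-X_r^idX_r^0$. Hence
\[
B_i^T=r^{-1}\big(2t\na x-\na(xt)\big)+O(r^{-2}).
\]
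By \eqref{rho} and \eqref{optimal},
\begin{align*}
8\pi e\,C^i(\Sigma_r)&=r^2\int\big[X_r^i\rho-j(B_i^T)\big]\\
&=r^3\int x\,(|H_0|-|H|)+\int(2m\xi^i-t\,Yq)+O(r^{-1}).
\end{align*}
Now $r|H|=2\sqrt w=2+w_1r^{-1}+(w_2-\frac14w_1^2)r^{-2}+O(r^{-3})$, and $\int xw_1=0$ because $P=0$. So \eqref{refC} and \eqref{physC} give
\[
8\pi e\lim_{r\to\infty}C^i(\Sigma_r)=\Q(\na x)+\int\Big[\frac x4\big(w_1^2-(Lt)^2\big)-\frac x4|D|^2-t\,Yq+2m\xi^i\Big].
\]
We evaluate the four terms using \eqref{pq}, \eqref{xi} and \eqref{optimal}:
\begin{align*}
\frac14\int x\big(w_1^2-(Lt)^2\big)&=\int x\Big(mp-\frac14p\Delta p-\frac14p^2\Big)=\int xmp+\frac14\int x|\na p|^2,\\
-\frac14\int x|D|^2&=-\frac14\int x\big(|\na p|^2+|\na q|^2\big)-\frac12\int p\,Yq,\\
-\int t\,Yq&=-\frac12\int Lt\;Y\cb=-\int m\,Y\cb+\frac12\int p\,Yq,\\
2\int m\xi^i&=\int m\Big(\na x\cdot\na c-Y\cb-\frac12x\Delta c\Big).
\end{align*}
The first line uses $\int xL(p^2)=0$, and the second uses $\int x\,\na p\cdot\st\na q=\int p\,Yq$. Adding the four lines and recalling that $p=\frac12\Delta c+c$ proves the theorem.
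\end{proof}

Since $\int m\na x\cdot\na c=\int(2xcm-c\na x\cdot\na m)$, $-Y\cb=\na x\cdot\st\na\cb$ and $\dv\Fb=\st\na q$, this is the second formula of Theorem \ref{main}. The proof of Theorem \ref{main} is complete.

\begin{remark}
The special cases recorded in \cite{KWY} follow. Suppose that $\cb=0$, and let $\omega$ be $Y$ or $\na x$. Then $\int\omega\cdot CD=\frac12\int p^2\dv\omega$, while Lemma \ref{hessian} gives $\int\omega\cdot\na|C|^2=-2\int p^2\dv\omega$. So $\Q(\omega)=\int\omega\cdot N$. If $m$ is also constant, the terms containing $c$ vanish as well.
\end{remark}

\appendix
\section{Two Identities on $S^2$}

\begin{lemma}\label{hessian}
For all functions $f,\psi$ on $S^2$,
\[
\int x\,\Hs f\cdot\Hs\psi=\frac12\int x\,Lf\,L\psi,\qquad
\int x\,\Hs f\cdot\st\Hs\psi=-\int Lf\;Y\psi .
\]
\end{lemma}

\begin{proof}
Let $S$ be symmetric and traceless. Since $\na^2x$ is pure trace, two integrations by parts give
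\[
\int x\,\Hs f\cdot S=\int f\,(x\dv\dv S+2\na x\cdot\dv S).
\]
For $S=\Hs\psi$ the bracket equals $\frac12x\Delta L\psi+\na x\cdot\na L\psi=\frac12L(xL\psi)$. For $S=\st\Hs\psi$ it equals $\na x\cdot\st\na L\psi=-L(Y\psi)$. In both cases, move the outer $L$ onto $f$.
\end{proof}

\begin{lemma}\label{curvature}
Let $\gamma$ be a metric on $S^2$ with the same area form as $\so$. Regard $\gamma$ as a $\so$-symmetric endomorphism and put $G=\gamma^{-1/2}$. Then
\[
\kappa=1-\dv(G\dv G).
\]
In particular, for the metric in \eqref{BS},
\[
\kappa=1+\frac{\Delta p}{2r}-\frac1{r^2}\Big(\frac14\dv(CD)+\frac1{16}\Delta|C|^2\Big)+O(r^{-3}).
\]
\end{lemma}

\begin{proof}
For a local orthonormal frame $e_1,e_2$ of a surface, the structure equation reads $\kappa=-\dv\sum_a(\dv e_a)e_a$. Take a $\so$-orthonormal frame $E_a$, with $\na E_a=\mu\otimes\st E_a$ for a one-form $\mu$. Then $e_a=GE_a$ is $\gamma$-orthonormal, and $\dv e_a=(\dv G-\st G\mu)\cdot E_a$. Since $G$ is symmetric with determinant one, $G\st G=\st$, and so
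\[
\sum_a(\dv e_a)e_a=G\dv G-\st\mu .
\]
The case $G=I$ shows that $\dv\st\mu=1$, which proves the first formula. For the second, $C^2=\frac12|C|^2I$ gives $G=I-\frac1{2r}C+\frac1{16r^2}|C|^2I+O(r^{-3})$. Hence
\[
G\dv G=-\frac D{2r}+\frac1{r^2}\Big(\frac14CD+\frac1{16}\na|C|^2\Big)+O(r^{-3}),
\]
and $\dv D=\Delta p$.
\end{proof}

\end{document}
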